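# Exact Valence Extraction of the Electromagnetic Form Factors for Particles of Any Spin on the Light-Front

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electromagnetic form factors of a two-body bound state of arbitrary spin are studied with the light-front projection of the Mandelstam formula at $q^+=0$. We give a closed formula that removes the light-front energy $k^-$ from any numerator without changing the covariant integral. For every vertex with a Nakanishi representation, the valence region then gives the covariant matrix elements exactly. No zero mode is left, and all prescriptions give the same form factors. For spin 1, with $\gamma^\mu$ and $k^\mu$ couplings and arbitrary Nakanishi weights, we also compute the error of the Grach–Kondratyuk prescription. It is a single two-point integral, which gives a necessary and sufficient condition for that prescription to be exact. As a consequence, no linear prescription applied to the usual valence helicity amplitudes is exact for all vertices. Finally, the $\rho$-meson vertex with the denominator $p\cdot k+Mm-i\epsilon$ is shown to receive a further contribution from $k^+>p^+$.

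*Keywords:* higher-spin particles, electromagnetic form factors, light-front zero modes

---

*Introduction:* In light-front field theory [1], the form factors of a composite system are usually computed from the plus component of the current at $q^+=0$, keeping only the valence region. For spin $j\ge1$ there are more helicity amplitudes than form factors, and covariance imposes angular conditions among them [2,3]. The valence amplitudes violate these conditions, so the prescriptions in the literature [2,4–7] disagree. The missing terms are zero modes, concentrated at the end points of the valence region [8,9].

One remedy is to avoid the contaminated amplitudes. For several spin-1 vertices, only the $0\to0$ amplitude has a zero mode [9–11], and the Grach–Kondratyuk (GK) prescription [2] does not use it. On this basis de Melo [12] showed that the other prescriptions reduce to the GK one once that amplitude is corrected, and proposed to apply the correction to any valence wave function. However, Jaus [13] found a zero mode in the magnetic form factor, which Choi and Ji [10] did not find when the vertex denominator grows with $k^-$. For spin 1 it is also possible to use other components of the current tensor [7,14].

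The other remedy, due to Jaus [13,15], is to account for the zero modes by replacements in the valence integrand. These have been constructed rank by rank, and they leave terms that depend on the orientation of the light-front [16,17]. They also assume that the vertex has no singularity on the side of the spectator pole, which excludes a general Bethe–Salpeter vertex. Zero modes thus continue to be analysed for one process and one vertex at a time [18,19].

Here we obtain a replacement for all ranks in closed form, and prove that it is exact for any spin and any vertex of Nakanishi type. The same tools determine exactly when the first remedy works.

*The vertex functions and the electromagnetic current.* We use $a^\pm=a^0\pm a^3$ and the null vector $\omega$ with $\omega\cdot a=a^+$. In the Breit frame, the Cartesian components of the momenta are $p=(p^+,-Q/2,0,0)$ and $p'=(p^+,Q/2,0,0)$. We set $q=p'-p$, $P=(p+p')/2$ and $\eta=Q^2/4M^2$, where $M$ is the mass of the bound state.

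The spectator has momentum $k$, with $x=k^+/p^+$. With $r=k-p$ and $r'=k-p'$, the denominators of the propagators are

$$K=k^2-m_2^2+i\epsilon,\qquad R=r^2-m_1^2+i\epsilon,\qquad R'=r'^2-m_1^2+i\epsilon, \tag{1}$$

where $m_1,m_2>0$ and $M<m_1+m_2$. For any spin, a matrix element of the Mandelstam current is a finite sum of terms

$$J[N]=i\int\frac{d^4k}{(2\pi)^4}\,N(k)F(k),\qquad F=\frac{\Lambda(k,p)\,\Lambda'(k,p')}{KRR'} . \tag{2}$$

The polynomial $N$ contains the traces, spinors and polarization tensors. The scalar vertex functions are taken in the Nakanishi form [20,21],

$$\Lambda(k,p)=\int\frac{d\rho(z,\mu^2)}{[(1-z)k^2+z\,r^2-\mu^2+i\epsilon]^{\nu}},\qquad 0\le z\le1,\quad \mu^2\ge(1-z)m_2^2+z\,m_1^2 . \tag{3}$$

The weight $\rho$ is any measure of finite total variation, and may contain $\delta$ functions. By Feynman's formula, a product of such functions again has the form (3), so symmetric and non-symmetric multipole regulators are included. We denote by $\bar\Lambda(r^2)$ the part of (3) that comes from $z=1$. It is the limit of $\Lambda$ for $k^2\to-\infty$ at fixed $r^2$.

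If $F$ has $n$ denominators, counted with their powers, we assume only the usual convergence condition $2n>\deg N+4$.

Integration over $k^-$ and $\vec k_\perp$ gives a distribution in $x$. Its part in $0<x<1$ is the valence contribution, which is what the calculation by residues gives. The part concentrated at $x=0$ or $x=1$ is the zero mode.

We call a numerator *regular* if it is a polynomial in $k^+$ and $\vec k_\perp$ only, and treat this case first. The denominators (1) are of the type (3), with $z=0$ for $K$ and $z=1$ for $R$ and $R'$. For later use, we allow one or two of them to be absent. With Feynman parameters $\alpha_i$, the denominators combine into $l^2-\mathcal M^2+i\epsilon$, where

$$l=k-ap-bp',\qquad \mathcal M^2=\sum_i\alpha_i\mu_i^2-x_\alpha(1-x_\alpha)M^2+abQ^2 . \tag{4}$$

Here $a$ and $b$ are the sums of $\alpha_iz_i$ over the denominators containing $p$ and $p'$, respectively, and $x_\alpha=a+b$. We have

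$$\sum_i\alpha_i\mu_i^2\ge(1-x_\alpha)m_2^2+x_\alpha m_1^2\ge x_\alpha(1-x_\alpha)(m_1+m_2)^2,$$

so $\mathcal M^2$ has a positive lower bound. We now use the formula [22]

$$\frac i2\int\frac{dl^-}{(l^+l^--A+i\epsilon)^n}=\frac{(-1)^{n+1}\pi\,\delta(l^+)}{(n-1)A^{n-1}},\qquad A>0,\quad n\ge2 . \tag{5}$$

For a regular numerator it gives $J[N]=\int dx\,d^2k_\perp\,N\,\Phi$, with

$$\Phi(x,\vec k_\perp)\equiv\frac{ip^+}{2}\int\frac{dk^-}{(2\pi)^4}F=\frac{(-1)^{n+1}(n-2)!}{16\pi^3}\int d\rho\,d\rho'\,d\alpha\,\frac{\delta(x-x_\alpha)}{(l_\perp^2+\mathcal M^2)^{n-1}} . \tag{6}$$

This is the covariant value of the integral. In the covariant evaluation the positive powers of $l^+$ vanish by boost invariance, and the integral over $l^0$ and $l^3$ gives the coefficient of $\delta(l^+)$ in (5). The transverse integral converges absolutely, with a bound independent of the parameters.

If the $z_i$ are not all equal, $x_\alpha$ is a non-constant linear function on the simplex of Feynman parameters. The distribution in $x$ is then an integrable function on $[0,1]$. A $\delta$ function arises only from the part of the weights on which all the $z_i$ coincide. For regular numerators we therefore have three rules:

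- **(a)** If $K$ and at least one of $R,R'$ are present, there is no zero mode.
- **(b)** If $K$ is absent, the zero mode is the covariant integral with $\Lambda,\Lambda'$ replaced by $\bar\Lambda,\bar\Lambda'$, and with $r^+=0$ in the numerator.
- **(c)** If $R$ and $R'$ are both absent, the zero mode is the covariant integral with the $z=0$ parts of the vertices, and with $k^+=0$ in the numerator.

*Elimination of the light-front energy.* The function $F$ depends only on $k^2$, $k\cdot p$ and $k\cdot p'$. It is therefore invariant under rotations of $k$ in the $(y,z)$ plane, and $J[N]$ depends only on the average $\langle N\rangle$ over these rotations. Such averages, and generating functions with an auxiliary vector, are familiar in covariant tensor reduction [23]. We use them in the opposite direction, and look for a regular polynomial with a prescribed average.

For any polynomial $N(k^0,k_x,k_y,k_z)$, define the finite sum

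$$\widehat N(k^+,k_x,k_y)=\sum_{s\ge0}\frac{k_y^{2s}}{(2s)!}\Big[(\partial_y^2+\partial_z^2-\partial_0^2)^sN\Big](k^+,k_x,0,0). \tag{7}$$

Every polynomial is a combination of Taylor coefficients of $e^{c\cdot k}$ in the vector $c$. Thus (7) is equivalent to

$$\widehat{e^{c\cdot k}}=e^{c\cdot\bar k}\cosh(k_yw),\qquad \bar k=xP+\frac{k_x}{Q}\,q,\qquad w^2=-c^2-\frac{(c\cdot q)^2}{Q^2}=c_y^2+c_z^2-c_0^2 . \tag{8}$$

Let $\varrho^2=k_y^2+k_z^2$. The average of $e^{t_yk_y+t_zk_z}$ is the Bessel function $I_0\big(\varrho\sqrt{t_y^2+t_z^2}\big)$. This is an identity of power series, so it also holds for complex $t_y,t_z$. Since $k^+=k^0+k_z$,

$$\begin{aligned}\big\langle e^{c\cdot\bar k}\cosh(k_yw)\big\rangle&=e^{c_0k^0-c_xk_x}\,\frac12\sum_\pm\big\langle e^{c_0k_z\pm wk_y}\big\rangle\\&=e^{c_0k^0-c_xk_x}\,I_0\Big(\varrho\sqrt{c_y^2+c_z^2}\Big)=\big\langle e^{c\cdot k}\big\rangle .\end{aligned} \tag{9}$$

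Hence $\langle\widehat N\rangle=\langle N\rangle$ for every $N$. Moreover $\widehat N$ is regular, and its degree does not exceed that of $N$. Rule (a) now gives our main result:

$$\boxed{\;i\int\frac{d^4k}{(2\pi)^4}\,N(k)F(k)=\int_0^1dx\int d^2k_\perp\;\widehat N(xp^+,k_x,k_y)\,\Phi(x,\vec k_\perp)\;} \tag{10}$$

There are no end-point terms. For any spin and any vertex (3), the valence integral of $\widehat N$ is the complete covariant matrix element. These valence amplitudes therefore satisfy all the angular conditions, and every prescription applied to them gives the covariant form factors.

The polynomial $\widehat N$ is the only regular one, even in $k_y$, with the same average as $N$. Indeed, by (9), averaging maps the polynomials in $(k^+,k_x,k_y^2)$ onto those in $(k^0,k_x,\varrho^2)$. The two spaces have the same dimension in each degree, so the map is one-to-one.

If the vertices depend only on $r^2$ and $r'^2$, only the spectator pole contributes to $\Phi$. Then (10) is an overlap of valence wave functions, with

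$$\Phi=\frac{\Lambda\Lambda'}{16\pi^3\,x(1-x)^2(M^2-M_0^2)(M^2-M_0'^2)}\bigg|_{k^2=m_2^2}, \tag{11}$$

where $M_0$ and $M_0'$ are the free invariant masses. For other vertices, $\Phi$ also contains the contributions of their singularities, still within $0<x<1$.

The lowest orders of (8) are

$$k^\mu\to\bar k^\mu,\qquad k^\mu k^\nu\to\bar k^\mu\bar k^\nu-k_y^2\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big).$$

They reproduce the $\omega$-independent terms of Jaus's rules [15–17]. At every order, for fixed $x,k_x,k_y$, the right side of (8) contains only $P$, $q$ and the metric. The angular conditions therefore hold even if a phenomenological wave function is used in $\Phi$, although equality with a covariant triangle is claimed only for (3).

The proof did not use the form of $N$, so (10) holds for every component of the current. It also holds for transitions to a state of mass $M'<m_1+m_2$ at $Q>0$. One uses (7) in the frame where $q=(0,Q,0,0)$ and $p_y=p_z=0$, and replaces $x_\alpha M^2$ by $aM^2+bM'^2$ in (4).

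*Light-front prescriptions for spin-1 particles.* We now determine what is lost if the replacement (7) is not made. We take quarks of equal mass $m$ and the vertex

$$\Gamma=\Lambda_1\not{\varepsilon}-\Lambda_2\,\varepsilon\cdot k, \tag{12}$$

where $\Lambda_1$ and $\Lambda_2$ are arbitrary functions (3) with $\nu_1\ge1$ and $\nu_2\ge2$. These powers make each integral below convergent. The helicity amplitudes $I_{\lambda'\lambda}=J^+_{\lambda'\lambda}/2p^+$ are obtained from the integrand

$$\frac{\mathrm{Tr}[\Gamma'S\,\Gamma(\not{k}+m)]}{KRR'},\qquad S=(\not{r}'+m)\gamma^+(\not{r}+m).$$

The transverse polarizations have $\varepsilon^+=0$ and $\vec\varepsilon_\perp=\mp(1,\pm i)/\sqrt2$. The longitudinal one is $\varepsilon_0=p/M-M\omega/p^+$. The final polarization $\varepsilon'$ is understood to be complex conjugated.

The angular condition and the GK prescription are [2]

$$\Delta=(1+2\eta)I_{11}+I_{1-1}-\sqrt{8\eta}\,I_{10}-I_{00}=0, \tag{13}$$

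$$\begin{aligned}G_0&=\tfrac13\big[(3-2\eta)I_{11}+2\sqrt{2\eta}\,I_{10}+I_{1-1}\big],\\ G_1&=2\big[I_{11}-I_{10}/\sqrt{2\eta}\,\big],\\ G_2&=\tfrac{2\sqrt2}{3}\big[\sqrt{2\eta}\,I_{10}-\eta I_{11}-I_{1-1}\big].\end{aligned} \tag{14}$$

To find the zero modes $Z_{\lambda'\lambda}$, we trade $k^-$ for denominators by means of

$$\begin{gathered}r^+k^-=R'+\text{regular},\qquad p^+k^-=K-R+\text{regular},\\ \varepsilon_0\cdot k=\frac{K-R}{2M}+M\big(\tfrac12-x\big).\end{gathered} \tag{15}$$

Since $(\gamma^+)^2=0$, both $S$ and $\gamma^+(\not{k}+m)$ are regular, and $S\gamma^+=2r^+(\not{r}'+m)\gamma^+$.

If both polarizations are transverse, $k^-$ enters only through the term $\frac12k^-\mathrm{Tr}[\Gamma'S\,\Gamma\gamma^+]$. Here $\gamma^+$ can be moved through $\Gamma$, so this term is proportional to $r^+k^-$. By (15) it cancels at most $R'$, and rule (a) gives $Z_{11}=Z_{1-1}=0$.

For $I_{10}$ we use $(\not{r}+m)\not{p}(\not{k}+m)=K(\not{r}+m)-R(\not{k}+m)$. The trace becomes

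$$\begin{aligned}&-\frac{M}{p^+}\Lambda_1\mathrm{Tr}[\Gamma'S\gamma^+(\not{k}+m)]-\frac RM\Lambda_1\mathrm{Tr}[\Gamma'(\not{r}'+m)\gamma^+(\not{k}+m)]\\&+\frac KM\Lambda_1\mathrm{Tr}[\Gamma'S]-\Lambda_2\Big[\frac{K-R}{2M}+M\big(\tfrac12-x\big)\Big]T,\end{aligned} \tag{16}$$

where

$$\begin{aligned}T=\mathrm{Tr}[\Gamma'S(\not{k}+m)]={}&4m\Lambda_1'\,(4r^+\varepsilon'\!\cdot k-p^+\varepsilon'\!\cdot q)\\&-4\Lambda_2'\,\varepsilon'\!\cdot k\,\big[r^+(k\cdot r+k\cdot r'+2m^2)+k^+(m^2-r\cdot r')\big].\end{aligned} \tag{17}$$

The first two terms of (16) have no zero mode, by rule (a). The third has none by rule (b), because $\mathrm{Tr}[\Gamma'S]$ is regular and proportional to $r^+$.

The coefficient of $k^-$ in the square bracket of (17) is $(r^+)^2$. Hence $T=T_0-4r^+R'\Lambda_2'\,\varepsilon'\!\cdot k$, where $T_0$ has regular numerators. In the last term of (16), only three products escape rule (a):

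- The product containing $KR'$ is proportional to $r^+$, and gives nothing by rule (b).
- The product containing $RR'$ falls under rule (c). It gives the integral of $\vec\varepsilon\,'_\perp\cdot\vec k_\perp$ times a function of $k^2$, which vanishes.
- The product $KT_0$ falls under rule (b), and survives.

Setting $r^+=0$ in (17) and using $\varepsilon'\cdot k=\varepsilon'\cdot r'$, we find

$$Z_{10}=\frac iM\int\frac{d^4k}{(2\pi)^4}\frac{\bar\Lambda_2\big[m\bar\Lambda_1'\,\varepsilon'\!\cdot q-\bar\Lambda_2'\,(m^2+\vec r_\perp\cdot\vec r\,'_\perp)\,\vec\varepsilon\,'_\perp\cdot\vec r\,'_\perp\big]}{RR'} . \tag{18}$$

In the second term, the symmetry $r\leftrightarrow-r'$ allows us to replace the last factor $\vec r\,'_\perp$ by $-\vec q_\perp/2$. After a Wick rotation, and with $\varepsilon'\cdot q=Q/\sqrt2$, we obtain $Z_{10}=-\sqrt{\eta/2}\;\mathcal B$, where

$$\mathcal B(Q^2)=\int\frac{d^4r_E}{(2\pi)^4}\,h_2\big[2m\,h_1'-(m^2+\vec r_\perp\cdot\vec r\,'_\perp)\,h_2'\big],\qquad h_i=\frac{\bar\Lambda_i(-r_E^2)}{r_E^2+m^2}. \tag{19}$$

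The primed functions are taken at $r'=r-q$. If $G_i^{GK}$ denotes (14) evaluated with the valence amplitudes, the exact errors are

$$G_0-G_0^{GK}=-\frac{2\eta}{3}\mathcal B,\qquad G_1-G_1^{GK}=\mathcal B,\qquad G_2-G_2^{GK}=-\frac{2\sqrt2\,\eta}{3}\mathcal B. \tag{20}$$

**The GK prescription is therefore exact if and only if $\mathcal B=0$.** In particular, it is exact whenever the weight of $\Lambda_2$ has no $\delta$ function at $z=1$. The correction of Ref. [12] fixes $I_{00}$ from (13), so all the prescriptions corrected in that way share the errors (20).

The integral $\mathcal B$ need not vanish, even for the valence wave function of Refs. [8,12]. The vertex used there is

$$\Lambda_1=\Lambda_R\equiv\frac{m_R^4}{(r^2-m_R^2+i\epsilon)^2},\qquad \Lambda_2=\frac{M\Lambda_R}{D_v},\qquad D_v=p\cdot k+Mm-i\epsilon, \tag{21}$$

up to normalization, with $m_R>m$. At the spectator pole, $2D_v=(M+m)^2-r^2$. Thus the vertex

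$$\Lambda_1=\Lambda_R,\qquad \Lambda_2=\frac{2M\Lambda_R}{(M+m)^2-r^2-i\epsilon}, \tag{22}$$

which is of the form (3), has exactly the same valence amplitudes as (21). At $Q=0$ we may replace $r_\perp^2$ by $u/2$ in (19), where $u=r_E^2$. For the vertex (22) this gives

$$\mathcal B(0)=\frac{M}{4\pi^2}\int_0^\infty du\,u\,\Lambda_R^2(-u)\,\frac{m(M^2+Mm+m^2)+(m-M/2)\,u}{(u+m^2)^2\,[u+(M+m)^2]^2}>0, \tag{23}$$

because $M<2m$. The normalization $I_{11}(0)$ has no zero mode. So for (22) the GK prescription underestimates the magnetic moment, for every bound state and every regulator mass.

No other choice of amplitudes avoids this. Covariant currents fill the three-dimensional space $\Delta=0$. Any linear prescription for $G_i$ is therefore the GK one plus $\tau\Delta$, with a coefficient $\tau$ independent of the vertex.

Consider the pure $\gamma^\mu$ vertex, $\Lambda_1=\Lambda_R$ and $\Lambda_2=0$, for which $\mathcal B=0$. At $r^+=0$,

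$$\mathrm{Tr}[\not{\varepsilon}_0'\,S\not{\varepsilon}_0\gamma^+]=8(p^+/M)^2(m^2+\vec r_\perp\cdot\vec r\,'_\perp).$$

The second identity in (15) and rules (a) and (b) then give

$$Z_{00}=-\frac{2}{M^2}\int\frac{d^4r_E}{(2\pi)^4}\,(m^2+\vec r_\perp\cdot\vec r\,'_\perp)\,h_1h_1', \tag{24}$$

which is negative at $Q=0$. Exactness for this vertex requires $\tau Z_{00}=0$. If $\tau=0$, exactness for (22) requires $\mathcal B=0$.

By (4), both $Z_{00}$ and $\mathcal B$ are analytic for $Q^2\ge0$, so their zeros are isolated. **Apart from isolated values of $Q^2$, no linear prescription applied to the usual valence amplitudes gives any one of $G_0,G_1,G_2$ correctly for both vertices.** Equation (10) gives all three for both.

*Form factors for higher spins.* As an explicit application of (10), we take scalar constituents bound in a state of integer spin $j$, with the vertex $\Lambda(k,p)(\varepsilon\cdot k)^j$. Here $\varepsilon$ is a complex null vector orthogonal to $p$. The products of $j$ copies of such vectors span all polarization tensors. The numerator of $J^+$ is $2(p^+-k^+)(\varepsilon\cdot k)^j(\varepsilon'\cdot k)^j$. We define

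$$e=\frac{\varepsilon\cdot q}{Q},\quad e'=\frac{\varepsilon'\cdot q}{Q},\quad W=-\varepsilon\cdot\varepsilon',\quad \kappa=k_x+\frac{xQ}2,\quad\kappa'=k_x-\frac{xQ}2 .$$

With $c=\sigma\varepsilon+\sigma'\varepsilon'+\zeta\omega$ in (8), we have $c\cdot\bar k=\sigma e\kappa+\sigma'e'\kappa'+\zeta k^+$ and $w^2=\xi-v^2$, where

$$\xi=2\sigma\sigma'W-2\zeta(\sigma\varepsilon^++\sigma'\varepsilon'^+),\qquad v=\sigma e+\sigma'e'.$$

Let $E_s$ be the average over $-1\le t\le1$ with the weight $(1-t^2)^{s-1}$, and let $E_0$ be the average over $t=\pm1$. The moments are $E_s[t^{2g}]=(\frac12)_g/(s+\frac12)_g$. Comparing power series gives

$$\cosh\big(k_y\sqrt{\xi-v^2}\big)=\sum_{s\ge0}\frac{\xi^sk_y^{2s}}{(2s)!}\,E_s\big[e^{ik_yvt}\big]. \tag{25}$$

We extract the coefficients of $\sigma^j\sigma'^j$ and $\zeta\sigma^j\sigma'^j$. The function $\Phi$ is even in $k_x$, and $k_x\to-k_x$ exchanges $\kappa$ with $-\kappa'$. The terms in $\varepsilon^+e'$ and $\varepsilon'^+e$ therefore have opposite coefficients, and

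$$J^+=2p^+\sum_{s=0}^jA_s\,W^s(ee')^{j-s}+(\varepsilon^+e'-\varepsilon'^+e)\sum_{s=1}^jB_s\,W^{s-1}(ee')^{j-s}. \tag{26}$$

All $2j+1$ covariant form factors are thus valence integrals:

$$\begin{aligned}A_s&=\frac{j!^2}{(j-s)!^2}\int_0^1dx\int d^2k_\perp\,(1-x)\,\Phi\;U_s^{\,j-s,\;j-s},\\ B_s&=\frac{2s\;j!^2}{(j-s)!\,(j-s+1)!}\int_0^1dx\int d^2k_\perp\,\Phi\;U_s^{\,j-s,\;j-s+1},\\ U_s^{\,g,g'}&=\frac{2^sk_y^{2s}}{(2s)!}\,E_s\big[(\kappa+ik_yt)^g(\kappa'+ik_yt)^{g'}\big].\end{aligned} \tag{27}$$

The natural extension of the GK prescription would use the amplitudes $I_{j\lambda}$ with maximal final helicity. Without the replacement (7), it fails in this model for every $j\ge2$.

To see this, take equal masses and $\Lambda=(r^2-m_R^2+i\epsilon)^{-\nu}$ with $\nu\ge j$. The helicity $j-2$ tensor gives $C(\varepsilon_+\cdot k)^{j-2}(\varepsilon_0\cdot k)^2$ plus a regular term, with $C\ne0$. We insert (15), and absorb a second power of $R$ in $\Lambda$. By rules (a) and (b), only the term $r^+K^2$ has a zero mode. Since $r^+K=k^+(R+m^2+r_\perp^2)+r^+\times\text{regular}$, we obtain

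$$Z_{j,j-2}=-\frac{C}{4M^2}\int\frac{d^4r_E}{(2\pi)^4}\,(r_E^2-r_\perp^2)\,(\vec\varepsilon_\perp\cdot\vec r_\perp)^{j-2}(\vec\varepsilon^{\,*}_\perp\cdot\vec r\,'_\perp)^j\,h\,h', \tag{28}$$

with $h$ defined as in (19).

Up to a sign, $h$ is a positive superposition of Gaussians. Completing the square gives $r=l+\beta q$ and $r'=l-(1-\beta)q$, with $0<\beta<1$. After the azimuthal integration, the lowest power of $Q$ in the polarization factors is

$$\binom j2(1-\beta)^2\,\frac{Q^2}{2}\,|\vec\varepsilon_\perp\cdot\vec l_\perp|^{2j-4}.$$

It has a fixed sign, so $Z_{j,j-2}\neq0$ for small $Q>0$.

*The vertex with a linear denominator.* The vertex (21) is not of the form (3), because $D_v$ is linear in $k$. It can be included by adding $-2\lambda D_v$ to the combined denominator, with a Feynman parameter $0\le\lambda<\infty$. This changes $l$ to $l-\lambda p$ and $x_\alpha$ to $x_\alpha+\lambda$. It also adds to $\mathcal M^2$ the positive amount $2\lambda(ap+bp')\cdot p+2\lambda Mm+\lambda^2M^2$. The final vertex is treated in the same way.

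With seven quadratic denominators and $\deg N\le5$, all the integrals converge. Hence (10) remains valid, with the $x$ integral extended to $0<x<\infty$. The proof that $Z_{11}=0$ is unchanged.

The region $x>1$ contributes because there the pole of $D_v$ stays in the upper half of the $k^-$ plane, while all the other poles lie in the lower half. This is not a zero mode. It lies outside the interval $p^+<k^+<p'^+$ examined in Refs. [10,11].

We compute it for $I_{11}$ at $Q=0$, where we may take $\varepsilon=\varepsilon'=(0,0,1,0)$. Let $d=k^0+m$, so that $D_v=Md-i\epsilon$. With $S=2r^+(\not{r}+m)-R\gamma^+$, the part of the trace that is singular at $d=0$ is

$$4k_y^2\Lambda_R^2\Big[\frac{Y}{d^2}-\frac{8mr^+}{d}\Big],\qquad Y=2r^+(k\cdot r+m^2)-k^+R .$$

Closing the contour in the upper half plane gives

$$I_{11}^{\,x>1}(0)=-\frac1{4\pi^3M}\int_{k^+>M}dk^+d^2k_\perp\,k_y^2\left[\frac{\partial}{\partial d}\frac{Y\Lambda_R^2}{KR^2}-\frac{8mr^+\Lambda_R^2}{KR^2}\right]_{d=0}, \tag{29}$$

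where the derivative is taken at fixed $k^+$ and $\vec k_\perp$.

In this region $k_z=k^++m>M+m$, $K=-\vec k^2$, and

$$R=-\vec k^2+M^2+2Mm\le-\frac{m^2\,\vec k^2}{(M+m)^2}.$$

The bracket in (29) is therefore bounded by a constant times $|\vec k|^{-4}(1+\vec k^2/m_R^2)^{-4}$, uniformly for $m_R\ge2(M+m)$. We can then rescale $\vec k$ by $m_R$ and take $m_R\to\infty$ under the integral. In this limit $Y\simeq k^+K$ and $R\simeq K$, while $\partial K/\partial d=2k^+$. With $f(K)=K^{-2}(1-K/m_R^2)^{-4}$, the leading term is

$$\begin{aligned}I_{11}^{\,x>1}(0)&\sim-\frac{1}{2\pi^3M}\int_{k_z>0}d^3k\;k_y^2k_z^2\,f'(-\vec k^2)\\&=-\frac1{6\pi^2M}\int_0^\infty\frac{dk}{(1+k^2/m_R^2)^4}=-\frac{5\,m_R}{192\pi M}.\end{aligned} \tag{30}$$

The integral (29) is analytic in $m_R$, so it can vanish only at isolated values. With the $i\epsilon$ written in (21), the region $0<x<1$ thus does not in general reproduce the covariant matrix element. We have not evaluated the size of (29) for the parameters of Ref. [12], where numerical agreement was reported.

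*Results.* Table 1 collects the spin-1 results. In all of these cases, the replacement (7) gives the covariant form factors.

**Table 1.** The GK prescription applied to the usual valence amplitudes, for the vertex (12).

| Vertex | Earlier work | This work |
|---|---|---|
| $\Lambda_2=0$ | Exact for multipole regulators [9,11,13] | Exact for every weight |
| No $\delta$ function at $z=1$ in $\Lambda_2$ | Power counting for particular denominators [10,18] | Exact for every such weight |
| General weights | Zero mode in the magnetic form factor for a particular vertex [13] | Exact errors, Eqs. (19) and (20) |
| Eq. (22) | Same valence amplitudes as in [8,12] | Magnetic moment strictly too small, Eq. (23) |
| Eq. (21) | Taken to be exact [8,10,12] | Misses the region $x>1$, Eq. (29) |

In conclusion, the extraction of Ref. [12] makes the spin-1 prescriptions agree with one another, but their common value is not always the covariant one. For the vertex (12) with Nakanishi weights, it is the covariant one precisely when the integral (19) vanishes, and no other linear prescription works for all these vertices. Equations (7) and (10) give the covariant form factors from the valence region, for every spin and every Nakanishi vertex. These results concern two-body states in the impulse approximation. States with more constituents and two-body currents involve further loops, and are not covered here.
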